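\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\TMP}{\mathrm{TMP}}
\newcommand{\MP}{\mathrm{MP}}

\newtheorem{theorem}{\normalfont\scshape Theorem}[section]
\newtheorem{proposition}{\normalfont\scshape Proposition}[section]
\theoremstyle{definition}
\newtheorem{lemma}{\normalfont\scshape Lemma}

\begin{document}

\title{Money pumps and the cost of a shopping list:\\
{\Large a short proof that three measures of irrationality agree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lanier, Polisson, and Quah show that the total money pump of a dataset equals both its additive cost inefficiency and its quasilinear utility inefficiency, and that one well-behaved utility function attains both. We give a short proof by writing this function down. The utility of a bundle is the least cost, at the observed prices, of the consumer's shopping list when that bundle replaces the first entry. A single exchange of purchases verifies the formula. No duality theorem, rationalizability theorem, or limit is used. The same formula gives a sharp welfare bound and a self-contained proof of the long run version of the theorem.
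\end{abstract}

\section{Introduction}

A consumer's mistakes can be measured by what an arbitrageur could earn from them, or by how far he falls short of maximizing the utility function that suits his choices best. The main theorem of Lanier, Polisson, and Quah \cite{LPQ}, henceforth LPQ, is that these measurements agree. The difficulty lies in finding the utility function. This paper shows that it can be read off the arbitrageur's own problem.

An example with two goods shows how. The consumer buys $\x^1=(1,2)$ at prices $\p^1=(1,3)$ and $\x^2=(3,1)$ at prices $\p^2=(2,1)$, spending $14$. In the opposite order the same bundles cost $10$, so an arbitrageur can earn $4$. Now strike $\x^1$ from the shopping list and write an arbitrary bundle $\x$ in its place. The least cost of the new list is
\[
U(\x)=\min\{\p^1\cdot\x+7,\ \p^2\cdot\x+6\}.
\]
Treat this cost as a utility function, so that $U(\x^1)=10$ and $U(\x^2)=13$. In period 1 the consumer's utility net of expenditure is $3$ when he could have had $7$. In period 2 he gets $6$, which is the maximum. He wastes $4$ in total, exactly what the arbitrageur earns.

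\subsection{TMP and the cost of a shopping list}

The same recipe works for every dataset $(\p^t,\x^t)_{t\le T}$. Let $C(\z^1,\dots,\z^T)$ be the least cost of buying the bundles $\z^1,\dots,\z^T$, one per period, in any order. Put
\begin{equation}\label{eq:U}
\boxed{\,U(\x)=C(\x,\x^2,\dots,\x^T).\,}
\end{equation}
This is a minimum of finitely many strictly increasing affine functions, so it has all the regularity the theorem asks for. One thing needs proof: the arbitrageur's purchases maximize $U$ net of expenditure in every period. That is Lemma \ref{lem:main}, and its proof is one paragraph. The theorem then follows by adding up.

\subsection{The long run money pump}

LPQ also prove their identity when the data are a joint distribution of prices and bundles. There they rely on Kantorovich duality \cite[Theorem 5.10]{Villani} and, for uniqueness of the utility function, on Brenier's theorem and \cite{dBL}. We derive this second theorem from Lemma \ref{lem:main} and textbook facts about weak convergence and concave functions.

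\subsection{Related Literature}

\paragraph{Money pumps.} Echenique, Lee, and Shum \cite{ELS} measure irrationality by money pumps along cycles. LPQ introduce the total money pump and compare it with a cost measure in the spirit of Afriat \cite{Afriat} and with the quasilinear measure and linear program of Allen and Rehbeck \cite{AR}. Theorems \ref{thm:main} and \ref{thm:long} below are LPQ's, and the easy inequalities are proved essentially as in their paper.

\paragraph{Duality and chains.} When the bundles are unit vectors, the main theorem contains Egerv\'ary's duality theorem for the assignment problem \cite{Eg}. Conversely, it can be deduced from that theorem, and hence from linear programming duality together with the integrality of the assignment polytope \cite{SS}, or from the analysis of an assignment algorithm \cite{Kuhn,Bert}.

The simplest self-contained earlier proofs we know use chains, as in Rockafellar \cite{R66}. This is the route of LPQ; see also \cite{Brezis,LL}. One passes to an optimally rearranged dataset and checks that it is cyclically monotone. One then defines a function by an infimum over all finite chains of observations, shows that the infimum is finite by cutting out cycles, and verifies the required inequalities by lengthening a chain. Formula \eqref{eq:U} is defined from the raw data and is visibly finite and well-behaved, so only a verification is left. That verification still involves one cycle, and $U$ is, up to a constant, the chain function rooted at $\x^1$. What we simplify is the construction and its proof; the function itself is not new.

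\paragraph{Matching markets.} Reading prices off changes in the optimal value of an assignment goes back to Demange \cite{Dem} and Leonard \cite{Leo}; see also \cite{KMU}. The argument closest to ours is in Roughgarden's lecture notes \cite{Rough}. He shows that Vickrey prices clear a unit-demand market by adding a second copy of an item and checking that its owner can keep it. Lemma \ref{lem:main} adapts this idea. Because we replace a bundle, we need no outside option and no identification of prices with Vickrey payments, and the optimal value is itself a utility function on the whole consumption space. In min-plus algebra, \eqref{eq:U} is a Cramer determinant, whose relation to shortest paths is due to Yoeli \cite{Yoeli}; see \cite{AGG}.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:finite} states the main theorem and the welfare bound. Section \ref{sec:long} treats the long run, and Section \ref{sec:conc} concludes. The complete proof of the main theorem is in Appendix \ref{app:finite}, which can be read directly after Section \ref{sec:finite}. The long run proofs are in Appendix \ref{app:long}.

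\section{The Money Pump}\label{sec:finite}

Let $X\subseteq\R^L$ be any consumption space. A \emph{dataset} is a list $D=(\p^t,\x^t)_{t\le T}$ with $\p^t\in\R^L_{++}$ and $\x^t\in X$.

\subsection{Schedules and the money pump}

A \emph{schedule} for a list $(\z^1,\dots,\z^T)$ of vectors in $\R^L$ is a rearrangement of the list, whose $t$-th entry is bought in period $t$. A cheapest schedule costs
\[
C(\z^1,\dots,\z^T)=\min_\sigma\sum_{t=1}^T\p^t\cdot\z^{\sigma(t)},
\]
where $\sigma$ ranges over the permutations of $\{1,\dots,T\}$. The \emph{total money pump} is
\[
\TMP=\sum_{t=1}^T\p^t\cdot\x^t-C(\x^1,\dots,\x^T).
\]
The dataset is \emph{cyclically monotone} if $\TMP=0$.

\subsection{TMP as a measure of rationality}

A utility function $W:X\to[-\infty,\infty)$ is \emph{admissible} if it is finite at each $\x^t$. It is \emph{well-behaved} if it has a real-valued, continuous, concave, and strictly increasing extension to the convex hull of $X$. For admissible $W$, the utility wasted and the money overspent are
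\begin{align*}
\bar Q(W)&=\sum_{t=1}^T\Big(\sup_{\x\in X}\big[W(\x)-\p^t\cdot\x\big]-\big[W(\x^t)-\p^t\cdot\x^t\big]\Big),\\
\bar A(W)&=\sup\Big\{\sum_{t=1}^T\p^t\cdot(\x^t-\z^t):\ \z^1,\dots,\z^T\in X,\ \sum_{t=1}^TW(\z^t)\ge\sum_{t=1}^TW(\x^t)\Big\}.
\end{align*}
Their infima over admissible $W$ are the \emph{quasilinear utility inefficiency} $Q$ and the \emph{additive cost inefficiency} $A$. Finally, $\bar\varepsilon$ is the least value of $\sum_t\varepsilon_t$ over $u\in\R^T$ and $\varepsilon\in\R^T_+$ satisfying
\begin{equation}\label{eq:lp}
u_s\le u_t+\p^t\cdot(\x^s-\x^t)+\varepsilon_t\qquad\text{for all }s,t.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.2]{LPQ}}]\label{thm:main}
Every dataset satisfies
\[
\TMP=A=Q=\bar\varepsilon.
\]
The infima defining $A$ and $Q$ are both attained by a well-behaved utility function, namely the function $U$ in \eqref{eq:U}.
\end{theorem}

The reason is as follows. Let $\y^t$ be the bundle that the arbitrageur buys in period $t$. If we write $\y^t$ into the free slot of the shopping list, there is a cheapest way to buy the list that still buys $\y^t$ in period $t$. We are free to buy $\x$ in that period instead. So changing the slot from $\y^t$ to $\x$ raises the least cost by at most $\p^t\cdot(\x-\y^t)$, which says that $\y^t$ maximizes $U(\x)-\p^t\cdot\x$.

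When $\TMP=0$, the theorem gives the quasilinear and additive rationalizations of \cite{BC} and \cite{Browning}. LPQ use the quasilinear rationalization as a step in their proof, whereas here it is a special case.

\subsection{Welfare}

The function $U$ is the largest minimizer once utility is normalized at $\x^1$.

\begin{proposition}\label{prop:welfare}
If $W$ attains the infimum defining $Q$, then
\[
W(\x)-W(\x^1)\le U(\x)-U(\x^1)\qquad\text{for all }\x\in X.
\]
\end{proposition}

The bound is sharp because $U$ is itself a minimizer. Any observation can be numbered first. So, when the reference bundle has been observed, the upper welfare bound of \cite[Theorem 2.3]{LPQ} is the difference between the costs of two shopping lists.

\section{The Long Run Money Pump}\label{sec:long}

Now let $X$ be a Borel set. The data are a distribution $\pi_0$ on $\R^L_{++}\times X$ with finite second moments and marginals $\mu_0$ and $\nu_0$. A \emph{coupling} is a distribution $\pi$ with these marginals. It earns the arbitrageur
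\[
\MP_0(\pi)=\E_{\pi_0}[\p\cdot\x]-\E_\pi[\p\cdot\x],
\]
and $\TMP_0$ is the supremum of $\MP_0$ over couplings. A coupling is \emph{cyclically monotone} if every finite dataset in its support is.

In this setting $W$ is \emph{admissible} if it is Borel and $\nu_0$-integrable. It is \emph{standard} if it has a concave, upper semicontinuous, and weakly increasing extension to the convex hull of $X$, with values in $[-\infty,\infty)$. Put
\[
V_W(\p)=\sup_{\x\in X}\big[W(\x)-\p\cdot\x\big],\qquad g_W(\p,\x)=V_W(\p)-W(\x)+\p\cdot\x\ \ge 0,
\]
and $\bar Q_0(W)=\E_{\pi_0}[g_W]$. Let $\bar A_0(W)$ be the supremum of $\E_{\pi_0}[\p\cdot\x]-\E_\pi[\p\cdot\x]$ over distributions $\pi$ with price marginal $\mu_0$ and $\E_\pi[W]\ge\E_{\pi_0}[W]$.\footnote{As in LPQ, $\E_\pi[W]=-\infty$ if the negative part of $W$ is not $\pi$-integrable. The supremum is over those $\pi$ for which $\E_\pi[\p\cdot\x]$ is defined.} The infima of $\bar Q_0$ and $\bar A_0$ over admissible $W$ are $Q_0$ and $A_0$.

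\begin{theorem}[{\cite[Theorem 3.2]{LPQ}}]\label{thm:long}
We have $\TMP_0=A_0=Q_0$. In addition:
\begin{enumerate}
\item some coupling earns $\TMP_0$;
\item one standard utility function attains both $A_0$ and $Q_0$;
\item the couplings that earn $\TMP_0$ are exactly the cyclically monotone ones.
\end{enumerate}
If the interior $O$ of the support of $\nu_0$ is non-empty and connected, and $\nu_0$ has a positive density on $O$, then any two standard utility functions attaining $Q_0$ differ by a constant on $O\cap X$.
\end{theorem}

The utility function is the infimum of normalized versions of \eqref{eq:U} over finite subsets of the support of an optimal coupling. The passage to distributions is a standard one, with Lemma \ref{lem:main} in place of the chain construction.

\section{Conclusion}\label{sec:conc}

The cost function of the arbitrageur carries both sides of LPQ's identity. Its value at the observed shopping list gives the money pump. Its dependence on one entry of the list gives a utility function under which the consumer wastes exactly that amount.

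\appendix
\section{Proofs}

\subsection{Section \ref{sec:finite} Proofs}\label{app:finite}

Let $(\y^1,\dots,\y^T)=(\x^{\sigma(1)},\dots,\x^{\sigma(T)})$ be any cheapest schedule for the observed bundles, so that $\TMP=\sum_t\p^t\cdot(\x^t-\y^t)$.

\begin{lemma}\label{lem:main}
For every $t$ and every $\x\in\R^L$, we have $U(\x)-\p^t\cdot\x\le U(\y^t)-\p^t\cdot\y^t$.
\end{lemma}

\begin{proof}
The list $(\y^t,\x^2,\dots,\x^T)$ consists of $\y^1,\dots,\y^T$ with one entry deleted and a copy of $\y^t$ added. A cheapest schedule for it therefore buys $\y^{f(r)}$ in period $r$, where the map $f$ takes no value other than $t$ more than once. In the sequence $t,f(t),f(f(t)),\dots$ the first term to recur is $t$, since any other would have two different predecessors. So $t$ lies on a cycle $Z$ of $f$, and the periods in $Z$ buy exactly the bundles $\y^r$ with $r\in Z$. Buying each of these $\y^r$ in period $r$ costs no more, for otherwise applying $f$ on $Z$ would make $(\y^1,\dots,\y^T)$ cheaper. Hence some cheapest schedule for $(\y^t,\x^2,\dots,\x^T)$ buys $\y^t$ in period $t$. Buying $\x$ there instead gives a schedule for $(\x,\x^2,\dots,\x^T)$ that costs $U(\y^t)+\p^t\cdot(\x-\y^t)$. This cost is at least $U(\x)$.
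\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be admissible. The bundles $\y^t$ have the same total utility as the bundles $\x^t$, so $\bar A(W)\ge\TMP$. For any $\z^1,\dots,\z^T\in X$, evaluating the $t$-th supremum in $\bar Q(W)$ at $\z^t$ gives
\begin{equation}\label{eq:easy}
\bar Q(W)\ge\sum_t\big[W(\z^t)-W(\x^t)\big]+\sum_t\p^t\cdot(\x^t-\z^t).
\end{equation}
Hence $\bar Q(W)\ge\bar A(W)\ge\TMP$.

The function $U$ is well-behaved, being the minimum of finitely many functions of the form $\p^t\cdot\x+\text{constant}$. By Lemma \ref{lem:main}, \eqref{eq:easy} is an equality for $W=U$ and $\z^t=\y^t$. Its first sum then vanishes and its second is $\TMP$. Thus $\bar Q(U)=\TMP$. It follows that $\TMP=A=Q$ and that $U$ attains both infima.

Finally, summing \eqref{eq:lp} over $t$ with $s=\sigma(t)$ gives $\sum_t\varepsilon_t\ge\TMP$. Equality holds at the feasible point where $u_t=U(\x^t)$ and $\varepsilon_t$ is the $t$-th term of $\bar Q(U)$. So $\bar\varepsilon=\TMP$.
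\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:welfare}]
In \eqref{eq:easy}, take $(\z^1,\dots,\z^T)$ to be a cheapest schedule for $(\x,\x^2,\dots,\x^T)$. The right side is $W(\x)-W(\x^1)+\sum_t\p^t\cdot\x^t-U(\x)$. The left side is $\TMP=\sum_t\p^t\cdot\x^t-U(\x^1)$.
\end{proof}

\subsection{Section \ref{sec:long} Proofs}\label{app:long}

We use the following textbook facts \cite[Chapter 11]{Dudley}. The empirical distributions of an i.i.d.\ sample in $\R^n$ almost surely converge weakly to the sampling distribution. Weakly convergent sequences are tight, and tight sequences have weakly convergent subsequences. If $\pi_T\to\pi$ weakly, then $\liminf\pi_T(G)\ge\pi(G)$ for every open set $G$. We also use that a concave function is locally Lipschitz and almost everywhere differentiable on any open set where it is finite \cite[Theorems 10.4 and 25.5]{R70}.

The first lemma is Rockafellar's theorem \cite{R66}, which we obtain from Lemma \ref{lem:main}. The second, with its proof, is due to McCann \cite{McCann}.

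\begin{lemma}\label{lem:inf}
If $\pi$ is a cyclically monotone coupling, there is a standard admissible $U$ such that $g_U=0$ on the support of $\pi$.
\end{lemma}

\begin{proof}
Let $S$ be the support and fix $(\p^1,\x^1)\in S$. Regard each finite $F\subseteq S$ containing this pair as a dataset in which the pair comes first. Let $U_F$ be the function \eqref{eq:U} for $F$, minus the total expenditure in $F$. The observed order is a cheapest schedule for $F$. So $U_F(\x^1)=0$, and Lemma \ref{lem:main} gives
\begin{equation}\label{eq:F}
U_F(\x)-\p\cdot\x\le U_F(\y)-\p\cdot\y\qquad\text{for all }(\p,\y)\in F,\ \x\in\R^L.
\end{equation}
Enlarging $F$ can only lower $U_F$, because the new bundles can be bought in their own periods. Hence $U=\inf_FU_F$ is also the infimum over those $F$ that contain any given pair in $S$. Taking this infimum in \eqref{eq:F} shows that $U$ satisfies the same inequality for all $(\p,\y)\in S$. Since $U(\x^1)=0$, this implies
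\[
\p\cdot(\y-\x^1)\le U(\y)\le\p^1\cdot(\y-\x^1)\qquad\text{for all }(\p,\y)\in S.
\]
Both bounds are $\pi$-integrable, so $U$ is admissible, and $g_U=0$ on $S$. As an infimum of increasing affine functions, $U$ is standard.
\end{proof}

\begin{lemma}\label{lem:exist}
There is a cyclically monotone coupling.
\end{lemma}

\begin{proof}
Fix a sequence $(\p^t,\x^t)_{t\ge1}$ whose empirical distributions converge weakly to $\pi_0$. Take a cheapest schedule for the first $T$ observations, and let $\pi_T$ be the empirical distribution of its price--bundle pairs. The marginals of $\pi_T$ converge to $\mu_0$ and $\nu_0$. So the $\pi_T$ are tight in $\R^{2L}$, and a subsequence converges weakly to a coupling $\pi^*$.

Take finitely many distinct points in the support of $\pi^*$. Along the subsequence each is a limit of atoms of $\pi_T$, since each of its neighborhoods eventually has positive mass. These atoms are eventually distinct, so they come from different periods of a cheapest schedule. No rearrangement of their bundles lowers their total cost, and this weak inequality survives in the limit. Cyclical monotonicity for lists with repeated points follows too, from Lemma \ref{lem:inf}, whose proof uses only distinct points, and Step 3 below.
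\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
\emph{Step 1: the easy inequalities.} Let $W$ be admissible. The function $V_W$ is lower semicontinuous and bounded below by an affine function, so $\E_{\mu_0}[V_W]$ is defined in $(-\infty,\infty]$. The expectations of $V_W(\p)$ and $W(\x)$ depend only on the marginals. Therefore every coupling $\pi$ satisfies
\begin{equation}\label{eq:gap}
\bar Q_0(W)=\MP_0(\pi)+\E_\pi[g_W].
\end{equation}
Every coupling is allowed in the definition of $\bar A_0(W)$, so $\bar A_0(W)\ge\TMP_0$. If $\bar Q_0(W)<\infty$, then $V_W$ is $\mu_0$-integrable. Integrating $\p\cdot\x\ge W(\x)-V_W(\p)$ under any $\pi$ allowed in that definition gives $\E_\pi[\p\cdot\x]\ge\E_{\pi_0}[W-V_W]$. Thus in all cases
\[
\bar Q_0(W)\ge\bar A_0(W)\ge\TMP_0 .
\]

\emph{Step 2: equality.} Let $\pi$ be a cyclically monotone coupling and take $U$ from Lemma \ref{lem:inf}. By \eqref{eq:gap}, $\bar Q_0(U)=\MP_0(\pi)\le\TMP_0$. By Step 1, $\pi$ earns $\TMP_0$ and $\bar Q_0(U)=\bar A_0(U)=\TMP_0$. Applying this to the coupling $\pi^*$ of Lemma \ref{lem:exist} proves the identity and items 1 and 2. It also proves one direction of item 3.

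\emph{Step 3: the other direction.} Let $\pi$ earn $\TMP_0$, and let $U$ be the function just obtained from $\pi^*$. By \eqref{eq:gap}, $\E_\pi[g_U]=0$. As $g_U$ is non-negative and lower semicontinuous, its zero set is closed and so contains the support of $\pi$. For any finite list $(\p^t,\x^t)$ in that support and any permutation $\tau$,
\[
\sum_t\p^t\cdot(\x^t-\x^{\tau(t)})=\sum_tg_U(\p^t,\x^t)-\sum_tg_U(\p^t,\x^{\tau(t)})\le0 .
\]
So $\pi$ is cyclically monotone.

\emph{Step 4: uniqueness.} Let $W$ and $W'$ be standard and attain $Q_0$, and identify them with their concave extensions. The density is positive, so the points of $O\cap X$ at which $W$ is finite are dense in $O$. Their convex hull contains $O$, because a convex set has the same interior as its closure. Hence $W$ is finite, locally Lipschitz, and almost everywhere differentiable on $O$. The same holds for $W'$.

By \eqref{eq:gap}, $g_W=g_{W'}=0$ at $\pi^*$-almost every $(\p,\x)$. If such an $\x$ lies in $O$, it maximizes both $W(\z)-\p\cdot\z$ and $W'(\z)-\p\cdot\z$ over $\z\in X$, and hence over $\z\in O$ by density and continuity. Where both gradients exist, they therefore equal $\p$. So $\nabla W=\nabla W'$ holds $\nu_0$-almost everywhere on $O$, and thus Lebesgue-almost everywhere. The locally Lipschitz function $W-W'$ has zero gradient almost everywhere on the connected open set $O$, so it is constant there.
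\end{proof}

\end{document}
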